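\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\cPerf}{\mathcal{P}\mathrm{erf}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\QCoh}{\mathrm{QCoh}}
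\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MapSp}{\mathbf{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mainexample}[maintheorem]{Example}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
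\newtheorem{question}[lemma]{Question}

\title{On the uniqueness of $\infty$-categorical enhancements of derived
categories without their triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a stable $\infty$-category whose homotopy category is equivalent,
merely as a category, to the derived category of an abelian category is
equivalent to the derived $\infty$-category. The only exceptions are the abelian
categories with a nonzero direct factor in which all exact sequences split, and
for these the statement always fails. There are equally sharp results for
unseparated and completed derived categories, for bounded $0$-complicial
prestable $\infty$-categories, and for quasi-compact quasi-separated schemes.
For bounded derived categories of projective varieties of positive dimension, we
show that every equivalence of categories is exact. Finally, we show that
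stability of the enhancement cannot be replaced by presentability.

\paragraph{Mathematics Subject Classification 2020.} 14F08, 18E10, 18G80, 18N60.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is how much of the structure of a derived category is
needed to determine its $\infty$-categorical enhancement. The uniqueness
theorems of Lunts--Orlov~\cite{lo}, Canonaco--Stellari~\cite{cs},
Antieau~\cite{antieau}, and Canonaco--Neeman--Stellari~\cite{cns,cns2} all begin
with a triangulated equivalence. We show that one can forget the exact triangles
and even the translation functor, outside of a degenerate situation which we
describe exactly.

A {\bf weak enhancement} of a category $\T$ is a stable $\infty$-category $\cC$
with an equivalence of categories $h\cC\simeq\T$. No compatibility with further
structure on $\T$ is required. We say that $\T$ {\bf admits a unique weak
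enhancement} if it has one and any two are equivalent as $\infty$-categories.

Uniqueness can fail for a simple reason. If $k$ is a field, then $\D(k)$ and
$\D(k\times k)$ are both products of countably many copies of $\Vect_k$. To
isolate the problem, call a morphism $f$ {\bf split} if $f=fhf$ for some $h$. A
{\bf split factor} of an additive category is a nonzero direct factor in which
every morphism is split. For an abelian category, this is a nonzero direct
factor in which every short exact sequence splits.

Our first theorem concerns the three derived categories of a Grothendieck
abelian category $\cA$ studied in~\cite{antieau}: the homotopy category
$\check\D(\cA)$ of complexes of injectives, the usual derived category
$\D(\cA)$, and the homotopy category $\widehat\D(\cA)$ of the left completion of
$\cD(\cA)$.

\begin{maintheorem}\label{mt:groth}
Let $\cA$ be a Grothendieck abelian category and let $\T$ be one of
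$\check\D(\cA)$, $\D(\cA)$, $\widehat\D(\cA)$. Then $\T$ admits a unique weak
enhancement if and only if $\cA$ has no split factor.
\end{maintheorem}

For triangulated equivalences, Antieau proved uniqueness for $\D(\cA)$, and for
$\check\D(\cA)$ when $\cA$ is locally coherent
\cite[Theorems~1, 3, and~A.1]{antieau}. The dg version for $\D(\cA)$ was proved
in~\cite{cs}, after~\cite{lo}. The dg version for all three categories and all
$\cA$ is in~\cite[Theorem~A]{cns}. As far as we know, no earlier published
uniqueness theorem dispenses with the triangulation. An additive category can
carry many triangulations, even with a fixed translation functor~\cite{balmer}.

\begin{mainexample}
An abelian category which is indecomposable and has one nonsplit extension has
no split factor. Thus the theorem applies to sheaves of abelian groups on a
connected space and to representations of $\mathbb{G}_a$ over any field. It
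needs neither projective objects nor compact generators.
\end{mainexample}

For the ordinary derived categories, the abelian category can be arbitrary.

\begin{maintheorem}\label{mt:abelian}
Let $\cA$ be an abelian category and let $\T$ be one of $\D^b(\cA)$,
$\D^-(\cA)$, $\D^+(\cA)$, $\D(\cA)$. Then $\T$ admits a unique weak enhancement
if and only if $\cA$ has no split factor.
\end{maintheorem}

The triangulated antecedents are \cite[Corollaries~2 and~11]{antieau} for the
first three categories and, in the dg setting, \cite[Theorem~A]{cns} for all
four.

Next we consider small categories which need not have a $t$-structure. Let $\cP$
be a prestable $\infty$-category with Spanier--Whitehead category $\SW(\cP)$.
Following~\cite{antieau}, $\cP$ is {\bf $0$-complicial} if each object receives
a map from a $0$-truncated object with cofiber in $\cP[1]$. We call $\cP$ {\bf
bounded} if each object is $n$-truncated for some $n$.

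\begin{maintheorem}\label{mt:prestable}
Let $\cP$ be a small idempotent complete prestable $\infty$-category which is
bounded and $0$-complicial. Then $h\SW(\cP)$ admits a unique weak enhancement if
and only if it has no split factor.
\end{maintheorem}

This is the counterpart of~\cite[Theorem~8]{antieau} and of Lorenzin's theorem
on bounded derived categories of exact categories~\cite{lorenzin}. Boundedness
is not assumed in~\cite{antieau}, but some such hypothesis is needed even for
triangulated equivalences. Indeed, every stable $\infty$-category is a
$0$-complicial prestable $\infty$-category with zero heart, and enhancements are
not unique in general~\cite{schlichting}. Nor does a bounded $t$-structure
suffice by itself; see \cite[Section~8.5]{antieau} and~\cite{rsv}.

The standard $t$-structure on $\D_\qc(X)$ need not be $0$-complicial, so schemes
need a separate argument.

\begin{maintheorem}\label{mt:schemes}
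Let $X$ be a quasi-compact and quasi-separated scheme.
\begin{enumerate}
\item[{\rm (a)}] $\D_\qc(X)$ admits a unique weak enhancement if and only if no
open and closed subscheme of $X$ is the spectrum of a field.
\item[{\rm (b)}] $\Perf(X)$ admits a unique weak enhancement if and only if no
nonempty open and closed subscheme of $X$ is reduced of dimension zero.
\end{enumerate}
\end{maintheorem}

For triangulated equivalences this was \cite[Question~8.16(v),(vi)]{antieau}. It
was answered in~\cite[Theorem~B]{cns} for dg enhancements and in~\cite{cns2} for
$\infty$-categorical ones. We take from~\cite{cns} the idea of gluing over an
affine cover.

\begin{mainremark}\label{mr:all}
The absence of split factors is used only to obtain the conclusions of
Section~\ref{sec:detection}. These hold trivially if the suspension of each
object $Y$ in the weak enhancement is isomorphic to $Y[1]$. So our proofs show,
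with no condition on split factors, that weak enhancements with this property
are unique in all of the cases above. In particular they recover uniqueness of
$\infty$-categorical enhancements in the usual sense. We do not discuss linear
structures over a base ring.
\end{mainremark}

One cannot prove these theorems by showing that the given equivalence is exact.
Example~\ref{ex:index} is an abelian category with no split factor whose bounded
derived category has an autoequivalence which does not commute with $[1]$, even
on objects. Under an ampleness condition, however, the given equivalence does
lift.

\begin{maintheorem}\label{mt:strong}
Let $\cA$ be an abelian category in which each object $a$ is a quotient of an
object $p$ with $\Hom(a,p)=0$. If $\cC$ is a stable $\infty$-category, then
every equivalence of categories $\D^b(\cA)\to h\cC$ is isomorphic to one induced
by an equivalence $\cD^b(\cA)\to\cC$.
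\end{maintheorem}

\begin{maincorollary}\label{mc:fm}
Let $X$ be a projective scheme over a field $k$ with no closed associated point,
and let $Y$ be a noetherian scheme. Every equivalence of categories
$F\colon\D^b(\Coh(X))\to\D^b(\Coh(Y))$ is exact, for a suitable isomorphism
$F\circ[1]\cong[1]\circ F$. If $X$ and $Y$ are smooth projective varieties over
$k$ and $F$ is $k$-linear, then $F$ is isomorphic to a Fourier--Mukai transform.
\end{maincorollary}

This removes the exactness hypothesis from the strong uniqueness theorem
of~\cite{lo} and, for equivalences, from Orlov's representability
theorem~\cite{orlov}. The closest precedent we know is the reconstruction
theorem of Bondal and Orlov~\cite{bo}, which uses the translation functor but
not the triangles.

The remaining hypothesis on a weak enhancement is that it be stable. It is
pointed out in~\cite{antieau} that arbitrary $\infty$-categories cannot be
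allowed, but one might hope that presentability is enough. It is not.

\begin{maintheorem}\label{mt:unstable}
Let $\cD$ be a stable presentable $\infty$-category with a compact object whose
endomorphism ring spectrum is a field, for instance
$\cD(\QCoh(\mathbb{P}^1_k))$. There is a presentable $\infty$-category $\cC$
which is not stable and satisfies $h\cC\simeq h\cD$.
\end{maintheorem}

Our starting point is Heller's observation~\cite{heller} that the translation
functor of a triangulated category induces the third cosyzygy functor on the
stable category of finitely presented functors. Section~\ref{sec:weak} turns
this into an identity relating any two triangulations of one category.
Sections~\ref{sec:prestable} and~\ref{sec:unbounded} characterize the derived
$\infty$-categories by conditions which mention only the homotopy category and
its filtration by connectivity. Section~\ref{sec:detection} shows that the
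suspension of any weak enhancement shifts this filtration by one. The uniqueness
theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples}
contains the counterexamples.

\paragraph{Conventions.}
Indexing is homological. For a $t$-structure on $\cC$ we put
$\cC^+=\bigcup_n\cC_{\leq n}$, $\cC^-=\bigcup_n\cC_{\geq n}$, and
$\cC^b=\cC^+\cap\cC^-$. The brutal truncations of a complex $X$ are the
subcomplex $\sigma_{\leq n}X$ and the quotient $\sigma_{\geq n}X$. Mapping
spaces and spectra are written $\Map$ and $\MapSp$, and $\Hom$ is taken in the
homotopy category. Subcategories are full and closed under isomorphism, and
$\U^\perp$ consists of the $Y$ with $\Hom(\U,Y)=0$. We enlarge the universe when
we need to regard a category as small. We use freely that sequences, and
morphisms between sequences, lift from $h\cC$ to $\cC$.

\section{Weak enhancements}\label{sec:weak}

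Let $\T$ be a triangulated category and $\cC$ a weak enhancement of $\T$.
Equivalences between additive categories are additive, so we can transport the
triangulation of $h\cC$ to $\T$. We then have two triangulations of $\T$, the
{\bf old} one with translation $[1]$ and the {\bf new} one with translation
$\Sigma$. Put
$$\Phi=[-1]\circ\Sigma\colon\T\to\T.$$
This is an additive autoequivalence, not assumed to be exact in either sense.
The letter $\Psi$ always denotes either one of $\Phi$ and $\Phi^{-1}$.

\begin{definition}
A sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\T$ is {\bf weakly exact} if
$\Hom(P,-)$ takes it to an exact sequence for every $P$.
\end{definition}

This notion does not involve a triangulation, and two consecutive maps in an old
or new exact triangle form a weakly exact sequence. In a weakly exact sequence
the fiber of $g$ factors through $f$. Hence any map out of $Y$ which kills $f$
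factors through $g$.

\begin{lemma}\label{lem:retract}
Let $\U\subseteq\T$ be closed under retracts, and under extensions for one of
the triangulations. Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be weakly exact. If
$f$ and $g$ each factor through an object of $\U$, then $Y\in\U$. In particular,
$\U$ is closed under extensions for the other triangulation.
\end{lemma}

\begin{proof}
We may assume that the hypothesis concerns the old triangulation. Say $f$
factors through $f_1\colon X_1\to Y$ and $g$ through $g_1\colon Y\to Z_1$, with
$X_1,Z_1\in\U$. Form a triangle
$X_1\xrightarrow{f_1}Y\xrightarrow{g_0}Z_0\xrightarrow{\partial}X_1[1]$. Since
$g_0f=0$, we have $g_0=pg_1$ for some $p$. Form a triangle
$X_1\xrightarrow{i}Y'\xrightarrow{q}Z_1\xrightarrow{\partial p}X_1[1]$ and
choose $\pi\colon Y'\to Y$ with $\pi i=f_1$ and $g_0\pi=pq$. As
$\partial pg_1=0$, we can write $g_1=qs$. Then $g_0(1-\pi s)=0$, so
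$1-\pi s=\pi it$ for some $t$. Thus $Y$ is a retract of $Y'\in\U$.
\end{proof}

The next lemma is the form in which we use Heller's observation.

\begin{lemma}\label{lem:key}
For each $f\colon X\to Y$ in $\T$ there is an identity
$$1_Y=\alpha+fh+\epsilon,$$
where $h\colon Y\to X$, the map $\alpha$ factors through $\Psi Y$, and
$\epsilon f=0$.
\end{lemma}

\begin{proof}
Extend $\Sigma f$ indefinitely to the left, using new and old triangles
respectively. After changing signs, we get weakly exact sequences
\begin{gather*}
\cdots\to X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X
  \xrightarrow{\Sigma f}\Sigma Y,\\
\cdots\to\Phi X\to\Phi Y\to Z'\to\Sigma X\xrightarrow{\Sigma f}\Sigma Y.
\end{gather*}
The Yoneda embedding takes both to projective resolutions of the cokernel of
$\Hom(-,\Sigma f)$. So the identity of the first complex is homotopic to a chain
map which factors through the second. At the term $Y$ this reads
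$1_Y=\alpha+fh+kg$ with $\alpha$ factoring through $\Phi Y$. Take
$\epsilon=kg$. Exchanging the two triangulations gives the case
$\Psi=\Phi^{-1}$.
\end{proof}

Call an object $W$ {\bf isolated} if every morphism with target $W$ is split.

\begin{corollary}\label{cor:split}
If $\Hom(X,\Psi Y)=0$, then every morphism $X\to Y$ is split. If
$\Hom(W,\Psi W)=0$, then $W$ is isolated.
\end{corollary}

\begin{proof}
In both cases $\alpha f=0$ in Lemma~\ref{lem:key}, so $f=fhf$.
\end{proof}

\begin{lemma}\label{lem:isolated}
\begin{enumerate}
\item[{\rm (a)}] If $W$ is isolated, then $\Hom(W,X)=0$ if and only if
$\Hom(X,W)=0$.
\item[{\rm (b)}] A nonzero coreflective subcategory $\W\subseteq\T$ consisting
of isolated objects is a split factor.
\item[{\rm (c)}] Suppose that $\T$ is idempotent complete and is generated as a
triangulated category by a class $\cE$. Let $\W$ be an additive subcategory of
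isolated objects which is closed under retracts. If $\Hom(-,e[m])|_\W$ is
representable in $\W$ for all $e\in\cE$ and $m\in\ZZ$, then $\W$ is
coreflective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g\colon W\to X$ have fiber $f$. Then $(1-fh)f=0$ for some $h$, so
$1-fh=kg$ for some $k$, and $g=gkg$. Thus all maps into or out of $W$ are split.
A nonzero split map yields a nonzero map in the opposite direction.

(b) Let $c\colon W\to X$ be a coreflection. From $chc=c$ and the universal
property we get $hc=1$. So $X\cong W\oplus X'$ with $X'\in\W^\perp$. By (a)
there are no nonzero maps between $\W$ and $\W^\perp$ in either direction. Hence
$\T\simeq\W\times\W^\perp$.

(c) Each morphism of $\W$ is the direct sum of an isomorphism and a zero map. So
the representable functors on $\W$ are closed under kernels and cokernels, and,
being projective, under extensions. Therefore the $Y$ for which every
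$\Hom(-,Y[m])|_\W$ is representable form a triangulated subcategory of $\T$. It
contains $\cE$.
\end{proof}

\section{Prestable $\infty$-categories}\label{sec:prestable}

A prestable $\infty$-category is a subcategory of a stable $\infty$-category
which is closed under finite colimits and extensions \cite[Section~C.1]{sag},
and $\SW(\cP)$ is the union of the shifts of $\cP$. Write $\T=h\SW(\cP)$ and
$$\T_{\geq n}=h\cP[n],\qquad \T_{\leq n}=(\T_{\geq n+1})^\perp.$$
An object of $\cP$ is $n$-truncated exactly when it lies in $\T_{\leq n}$. The
{\bf heart} $\cE\subseteq\cP$ consists of the $0$-truncated objects. It has
discrete mapping spaces, so we identify it with $\T_{\geq0}\cap\T_{\leq0}$. A
{\bf cover} is a morphism of $\cP$ whose cofiber lies in $\T_{\geq1}$. Covers
are closed under composition.

\begin{lemma}\label{lem:cover}
Let $\cP$ be $0$-complicial.
\begin{enumerate}
\item[{\rm (a)}] Each map $e\to U$ with $e\in\cE$ and $U\in\T_{\geq1}$ is killed
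by a cover $e'\to e$ with $e'\in\cE$.
\item[{\rm (b)}] If $\cP$ is bounded, then $\cE$ generates $\T$ as a
triangulated category, and for all $X$ and $n$ there is a triangle
$V\to X\to U$ with $V\in\T_{\leq n-1}$ and $U\in\T_{\geq n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the fiber $F$ of $e\to U$ lies in $\cP$ and $F\to e$ is a cover. Now
cover $F$ by an object of $\cE$. For (b), let $X\in\T_{\geq m}\cap\T_{\leq N}$.
If $m=N$, then $X\in\cE[m]$. If $m<N$, there is a triangle $e[m]\to X\to X'$
with $e\in\cE$ and $X'\in\T_{\geq m+1}\cap\T_{\leq N}$. Iterating this proves
both assertions.
\end{proof}

The following is a version of the usual criterion for a realization functor to
be an equivalence; compare \cite[3.1.16]{bbd} and~\cite{lorenzin}.

\begin{proposition}\label{prop:bounded}
Let $\cP$ be bounded and $0$-complicial. Then $\cE$ is an exact category whose
admissible epimorphisms are the covers, and the inclusion of $\cE$ extends to an
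equivalence $\cD^b(\cE)\simeq\SW(\cP)$.
\end{proposition}

\begin{proof}
An extension-closed subcategory of a triangulated category with no negative
Ext groups is exact, the exact sequences being the triangles with all three
terms in the subcategory~\cite{dyer}. A morphism of $\cE$ has its fiber in $\cE$
exactly when it is a cover. Next, a functor from $\cE$ to a stable
$\infty$-category which preserves finite sums and takes exact sequences to
cofiber sequences extends uniquely to an exact functor on $\cD^b(\cE)$
\cite[Section~7.4]{bckw}. This gives $F\colon\cD^b(\cE)\to\SW(\cP)$.

We claim that $F$ is bijective on $\Hom(a,b[n])$ for $a,b\in\cE$. This is clear
for $n\leq0$, and we use induction on $n$. For $n>0$, each class on either side
is killed by an admissible epimorphism $p\to a$. This is standard for
$\D^b(\cE)$ and is Lemma~\ref{lem:cover}(a) for $\T$. The class is then the
boundary of a map $y\colon c\to b[n-1]$, where $c$ is the kernel of $p\to a$.
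Surjectivity follows by induction. If $F$ kills the boundary of $y$, then $Fy$
extends over $p$. By induction so does $y$, and its boundary is zero. Thus $F$
is fully faithful. It is essentially surjective by Lemma~\ref{lem:cover}(b).
\end{proof}

\section{Unbounded enhancements}\label{sec:unbounded}

In this section $\cC$ is a stable $\infty$-category with a $t$-structure whose
heart is $\cA$. A property of $\cC$ is {\bf visible} if it depends only on the
category $h\cC$ and its subcategories $h\cC_{\geq n}$. These data determine the
subcategories $h\cC_{\leq n}$ and $\cA[n]$ and the truncation functors. They
also determine products and coproducts, which are the same in $\cC$ as in
$h\cC$. So separatedness and the following three conditions are visible.
\begin{enumerate}
\item[(L)] Each $X\in\cC_{\geq0}$ receives a map $a\to X$, with $a\in\cA$, such
that $a\to\tau_{\leq0}X$ is an epimorphism in $\cA$. Moreover, all coproducts
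$\bigoplus_{n\geq0}a_n[n]$ with $a_n\in\cA$ exist.
\item[(R)] The opposite $t$-structure on $\cC^{\mathrm{op}}$ satisfies (L).
\item[(M)] Each morphism from an object of $\cC^+$ to an object of $\cC^-$
factors through an object of $\cC^b$.
\end{enumerate}

\begin{example}\label{ex:derived}
For any abelian category $\cA$, both $\cD^-(\cA)$ and $\cD(\cA)$ satisfy (L).
The first half follows by brutal truncation. The second holds because the
complex with terms $a_n$ and zero differential is a coproduct in both derived
categories \cite[Section~1.2]{cns}. Dually, $\cD^+(\cA)$ and $\cD(\cA)$ satisfy
(R). Finally, $\cD(\cA)$ satisfies (M). Indeed, after replacing the target by a
quasi-isomorphic complex, a morphism as in (M) is a chain map $X\to Y$, where
$X$ is concentrated in degrees $\leq m$ and $Y$ has bounded below homology. It
factors through $\sigma_{\leq m}Y$, which has bounded homology.
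\end{example}

Call a sequence $X_0\to X_1\to\cdots$ {\bf cellular} if
$\cofib(X_{n-1}\to X_n)\in\cA[n]$ for all $n\geq1$. Since $\cC$ need not have
countable coproducts, we cannot use telescopes to form its colimit.

\begin{lemma}\label{lem:cellular}
If $\cC$ satisfies {\rm (L)}, then each cellular sequence has a colimit $X$, and
$\cofib(X_n\to X)\in\cC_{\geq n+1}$.
\end{lemma}

\begin{proof}
The sequences admitting a colimit form a stable subcategory containing the
constant ones, so we may assume $X_0=0$. Then $X_n\in\cC_{\leq n}$. Write
$X_n/X_{n-1}=a_n[n]$, $z_n=\pi_nX_n\subseteq a_n$, and $b_n=a_n/z_n$. The maps
$z_i[i]\to X_i$ give a map of sequences $\bigoplus_{i\leq n}z_i[i]\to X_n$,
whose source has a colimit. Its cofiber $Q_n$ satisfies
$Q_n/Q_{n-1}\simeq b_n[n]$.

Consider the attaching map $b_n[n-1]\to Q_{n-1}$. Its composite with
$a_n[n-1]\to b_n[n-1]$ is $a_n[n-1]\to X_{n-1}\to Q_{n-1}$. This vanishes,
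because the first arrow factors through
$\tau_{\geq n-1}X_{n-1}=z_{n-1}[n-1]$. Since $Q_{n-1}\in\cC_{\leq n-1}$ and
$a_n\to b_n$ is onto, the attaching map is zero. Thus $(Q_n)$ is the sequence of
partial sums of $\bigoplus b_n[n]$. It has a colimit, and hence so does $(X_n)$.
Finally, $\cC_{\geq n+1}$ is closed under all colimits which exist in $\cC$.
\end{proof}

\begin{proposition}\label{prop:recognition}
Suppose that the $t$-structure on $\cC$ is left and right separated. There is a
$t$-exact equivalence of $\cC$ with
\begin{enumerate}
\item[{\rm (a)}] $\cD^-(\cA)$, if $\cC=\cC^-$ and $\cC$ satisfies {\rm (L)};
\item[{\rm (b)}] $\cD^+(\cA)$, if $\cC=\cC^+$ and $\cC$ satisfies {\rm (R)};
\item[{\rm (c)}] $\cD(\cA)$, if $\cC$ satisfies {\rm (L)}, {\rm (R)}, and
{\rm (M)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) is dual to (a). In cases (a) and (c), let $\cD$ be the derived
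$\infty$-category in the statement. It satisfies the same hypotheses as $\cC$.

We first construct a functor. Write $\cK(\cA)$ for the dg nerve of the category
of complexes, and $\cK^b,\cK^+,\cK^-$ for its subcategories of bounded, bounded
above, and bounded below complexes. Proposition~\ref{prop:bounded} gives an
exact functor $\rho\colon\cK^b\to\cD^b(\cA)\to\cC$. In case (c), consider the
restricted Yoneda functors
$$\cK^+\to\Pro(\cK^b)\qquad\text{and}\qquad\cK(\cA)\to\Ind(\cK^+).$$
They are exact. They send $X$ to the systems $\{\sigma_{\geq-n}X\}$ and
$\{\sigma_{\leq m}X\}$, because there are no nonzero chain maps between
complexes concentrated in disjoint sets of degrees. By Lemma~\ref{lem:cellular}
and its dual, we can therefore extend $\rho$ to an exact functor, first on
$\cK^+$ and then on $\cK(\cA)$, with
$$\rho(X)=\colim_m\lim_n\rho(\sigma_{\geq-n}\sigma_{\leq m}X).$$
In case (a) we use only $\cK^-\to\Ind(\cK^b)$. The connectivity estimates in the
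lemma give $\pi_i\rho(X)\cong\rH_i(X)$. By separatedness $\rho$ kills acyclic
complexes. So it induces a $t$-exact functor $F\colon\cD\to\cC$ which is the
identity on hearts. This functor preserves colimits of cellular sequences, since
the cofiber of the comparison map lies in every $\cC_{\geq n}$.

Fix $Y\in\cD$ and put
$$G(X)=\cofib\bigl(\MapSp(X,Y)\to\MapSp(FX,FY)\bigr).$$
We claim that $G$ vanishes on $\cD^-$. Call a contravariant functor on $\cA$
effaceable if each of its elements is killed by an epimorphism. Such functors
form a Serre subcategory. By Lemma~\ref{lem:cover}(a), the map
$\Hom(a[n],Y)\to\Hom(a,\pi_nY)$ of functors of $a\in\cA$ has effaceable kernel
and cokernel. The same holds for $FY$. Hence each $\pi_nG|_\cA$ is effaceable.

Now let $X_0\in\cD_{\geq0}$ and $x_0\in\pi_0G(X_0)$. Given $X_n\in\cD_{\geq n}$
and $x_n\in\pi_0G(X_n)$, choose $a_n[n]\to X_n$ which is onto on $\pi_n$ and
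kills $x_n$. Its cofiber $X_{n+1}$ lies in $\cD_{\geq n+1}$, and $x_n$ lifts to
some $x_{n+1}\in\pi_0G(X_{n+1})$. The sequences $(X_n)$ and $(FX_n)$ are
cellular, and their colimits vanish by separatedness. So $\lim G(X_n)\simeq0$.
The Milnor sequence gives $\lim\pi_0G(X_n)=0$, whence $x_0=0$. As $Y$ was
arbitrary, shifting proves the claim.

Next let $X_0\in\cC_{\geq0}$, and build a sequence $(X_n)$ in $\cC$ in the same
way. The objects $\fib(X_0\to X_{n+1})$ are bounded and form a cellular sequence
with colimit $X_0$. This sequence lifts to a cellular sequence in $\cD^b$, and
$F$ preserves its colimit. Thus $F\colon\cD^-\to\cC^-$ is an equivalence, which
proves (a).

In case (c), these arguments and their duals show that $F$ is bijective on
$\Hom(X,Y)$ if $X\in\cD^-$ or $Y\in\cD^+$, and that its image contains $\cC^-$
and $\cC^+$. In view of the truncation triangles, it remains to prove
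bijectivity when $X\in\cD^+$ and $Y\in\cD^-$. By (M), a map $FX\to FY$ factors
through $FB$ for some bounded $B$, and both factors are in the image of $F$.
This proves surjectivity. Suppose that $F$ kills $x\colon X\to Y$. Write $x=vu$
with $u\colon X\to B$ and $B$ bounded, and let $i\colon K\to B$ be the fiber of
$v$. Then $K\in\cD^-$ and $Fu$ factors through $Fi$. By surjectivity
$Fu=F(iw)$ for some $w$. As $B\in\cD^+$, we get $u=iw$ and $x=0$.
\end{proof}

That left completeness can be read off from the triangulated category is
attributed to Hall in~\cite[Remark~13]{antieau}. We need slightly more.

\begin{lemma}\label{lem:complete}
Left completeness is visible.
\end{lemma}

\begin{proof}
The functor $\cC\to\lim_n\cC_{\leq n}$ is fully faithful if and only if
$\lim_n\MapSp(Y,\tau_{\geq n}X)\simeq0$ for all $X$ and $Y$. By the Milnor
sequence, this says that $\lim$ and $\lim^1$ vanish on the towers
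$\Hom(Y,\tau_{\geq n}X)$ for all $X$ and $Y$. The functor is essentially
surjective if and only if each tower $\cdots\to X_1\to X_0$ in $h\cC$ whose maps
exhibit $X_n$ as $\tau_{\leq n}X_{n+1}$ is isomorphic to the tower of
truncations of an object. Both conditions are visible.
\end{proof}

We turn to $\check\D(\cA)$. Call a morphism an {\bf $n$-approximation} if
$\Hom(P,-)$ takes it to a bijection for all $P\in\cC_{\leq n}$. Its cofiber then
lies in $(\cC_{\leq n})^\perp$. Call a sequence $(X_n)$ in $\cC^+$ {\bf
stationary} if each $X_n\to X_{n+1}$ is an $n$-approximation. Say that it {\bf
converges} to $X$ if there are $n$-approximations $X_n\to X$ which are
compatible in $h\cC$. The following condition is visible.
\begin{enumerate}
\item[(I)] Every stationary sequence converges to an object, and every object
arises in this way. For each sequence $Z_0\to Z_1\to\cdots$ with
$Z_n\in(\cC_{\leq n})^\perp$ and each $Y$, both $\lim$ and $\lim^1$ vanish on
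the tower $\Hom(Z_n,Y)$.
\end{enumerate}

\begin{proposition}\label{prop:injectives}
If $\cA$ is Grothendieck abelian, then $\check\cD(\cA)$ satisfies {\rm (I)}. If
$\cC$ and $\cD$ satisfy {\rm (I)}, then any $t$-exact equivalence
$\cC^+\simeq\cD^+$ extends to an equivalence $\cC\simeq\cD$.
\end{proposition}

\begin{proof}
Let $\T=\check\D(\cA)$. Up to isomorphism, $\T_{\leq n}$ consists of the
complexes of injectives concentrated in degrees $\leq n$
\cite[Section~C.5.8]{sag}. So $(\sigma_{\leq n+1}X)$ is a stationary sequence
converging to $X$.

If $Z\in(\T_{\leq n})^\perp$, then $\sigma_{\leq n}Z\to Z$ is null-homotopic.
Thus $ds+sd=1$ in degrees $\leq n$, for some $s$. It follows that $Z$ is the sum
of a contractible complex and the complex of injectives
$\cdots\to Z_{n+2}\to\ker d_{n+1}$. So we may assume that $Z$ is concentrated in
degrees $>n$. Given a sequence of such complexes, their termwise sum is finite
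in each degree and is a coproduct in $\T$. On it, $1-\mathrm{shift}$ is an
isomorphism of complexes. This gives the vanishing of $\lim$ and $\lim^1$.
Likewise, any stationary sequence is isomorphic to a sequence of termwise split
inclusions with $X_{n+1}/X_n$ concentrated in degrees $>n$. Its union $X$ is a
complex of injectives. Since $X/X_{n+1}$ is concentrated in degrees $>n+1$, the
composite $X_n\to X_{n+1}\to X$ is an $n$-approximation. This proves the first
statement.

For the second, let $y\colon\cC\to\Ind(\cC^+)$ be the restricted Yoneda functor.
Suppose that $(X_n)$ converges to $X$, and lift the cocone to $\cC$. Then
$yX\simeq\colim yX_n$. Applying (I) to $Z_n=\cofib(X_n\to X)$ shows that
$X\simeq\colim X_n$ in $\cC$. Hence
$$\MapSp(X,Y)\simeq\lim\MapSp(X_n,Y)\simeq\MapSp(yX,yY).$$
So $y$ identifies $\cC$ with the subcategory of $\Ind(\cC^+)$ on the formal
colimits of stationary sequences. This depends only on $\cC^+$ and its
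$t$-structure.
\end{proof}

\section{Detection lemmas}\label{sec:detection}

We return to a weak enhancement $\cC$ of a triangulated category $\T$, with the
notation of Section~\ref{sec:weak}.

\begin{proposition}\label{prop:detect}
Suppose that $\T$ has no split factor and carries a $t$-structure for the old
triangulation. Then $\Phi\T_{\geq n}=\T_{\geq n}$ for all $n$. Consequently,
$\cC$ has a $t$-structure with $h\cC_{\geq n}=\T_{\geq n}$ for all $n$.
\end{proposition}

\begin{proof}
Put $\U=\T_{\geq n}$, $\V'=\Psi^{-1}\T_{\leq n-1}$, and $\W=\U\cap\V'$. By
Corollary~\ref{cor:split}, all maps from $\U$ to $\V'$ are split and all objects
of $\W$ are isolated. The subcategory $\V'$ is reflective. For $U\in\U$ the
reflection $U\to rU$ is split, so by its universal property it has a section.
Thus $U\cong rU\oplus U'$ with $rU\in\W$ and $\Hom(U',\V')=0$. By
Lemma~\ref{lem:isolated}(a), $\Hom(\W,U')=0$. Hence, for any $X$, the composite
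$$r\tau_{\geq n}X\to\tau_{\geq n}X\to X$$
is a coreflection into $\W$. By Lemma~\ref{lem:isolated}(b), $\W=0$. So $rU=0$
for all $U\in\U$, which says that $\Psi\U\subseteq\U$. Using both choices of
$\Psi$ gives $\Phi\U=\U$.

It follows that $\Sigma\T_{\geq n}=\T_{\geq n+1}$ and, by orthogonality, that
$\Sigma\T_{\leq n}=\T_{\leq n+1}$. It remains to see that the new cone of
$c\colon\tau_{\geq0}X\to X$ lies in $\T_{\leq-1}$. By the old truncation
triangle, $\Hom(U,c)$ is bijective for $U\in\T_{\geq0}$ and injective for
$U\in\T_{\geq-1}$. So $\Hom(U,\Sigma c)$ is injective for $U\in\T_{\geq0}$. The
new long exact sequence now shows that the cone lies in $(\T_{\geq0})^\perp$.
\end{proof}

When there are no truncation functors, Lemma~\ref{lem:key} supplies the
coreflection.

\begin{proposition}\label{prop:detectsmall}
Let $\T=h\SW(\cP)$ be as in Theorem~\ref{mt:prestable}. If $\T$ has no split
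factor, then $\Phi\T_{\geq n}=\T_{\geq n}$ for all $n$.
\end{proposition}

\begin{proof}
Since $\cP$ is idempotent complete, so is $\T$ \cite[1.2.4.6]{ha}, and
$\U=\T_{\geq n}$ is closed under retracts. Put $\U'=\Psi^{-1}\U$,
$\V'=\Psi^{-1}\T_{\leq n-1}$, and $\W=\U\cap\V'$. As before, the objects of $\W$
are isolated. Each map from $\U$ to $\V'$ is split, and so factors through a
common summand of its source and target, which lies in $\W$. Since
$\Hom(\U',\W)=0$, we also have $\Hom(\W,\U')=0$.

Let $Y\in\U$. Applying Lemma~\ref{lem:cover}(b) to $\Psi Y$, we get a weakly
exact sequence $V'\xrightarrow{f}Y\to U'$ with $V'\in\V'$ and $U'\in\U'$. Write
$1_Y=\alpha+fh+\epsilon$ as in Lemma~\ref{lem:key}, with $\alpha$ factoring
through $\Psi^{-1}Y\in\U'$. Then $\epsilon$ factors through $U'$, and $h$
factors through an object of $\W$. Thus
\begin{equation}\label{eq:retract}
\text{$Y$ is a retract of $U''\oplus W$ for some $U''\in\U'$ and $W\in\W$.}
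\end{equation}
So $\Hom(-,Y)|_\W$ is representable for $Y\in\U$. It vanishes for
$Y\in\T_{\leq n-1}$. These two cases include all shifts of objects of the heart,
so $\W=0$ by parts (c) and (b) of Lemma~\ref{lem:isolated}.
Now~\eqref{eq:retract} says that $\Psi\U\subseteq\U$.
\end{proof}

Now let $X$ be a quasi-compact and quasi-separated scheme. For a quasi-compact
open $U$, let $\N_U\subseteq\Perf(X)$ consist of the complexes which vanish on
$U$. We use three standard facts.
\begin{enumerate}
\item[(1)] $\D_\qc(X)$ is compactly generated and its compact objects are the
perfect complexes \cite[Theorem~3.1.1]{bvdb}.
\item[(2)] $\Perf(X)/\N_U\to\Perf(U)$ is fully faithful and its image contains
$Q\oplus Q[1]$ for every $Q$ \cite[5.2.2--5.2.4]{tt}.
\item[(3)] Some perfect complex has support $X\setminus U$
\cite[Lemma~3.4]{thomason}.
\end{enumerate}
By (1), any autoequivalence of $\D_\qc(X)$ preserves $\Perf(X)$. For $x\in X$,
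write $\rH_{x,n}(P)=\rH_n(P\otimes^{\mathrm L}\kappa(x))$.

\begin{proposition}\label{prop:detectschemes}
Let $\T$ be $\D_\qc(X)$ or $\Perf(X)$, and assume the corresponding condition on
$X$ in Theorem~\ref{mt:schemes}. For every perfect complex $P$, every $x$, and
every $n$, we have $\rH_{x,n}(P)=0$ if and only if $\rH_{x,n}(\Phi P)=0$.
\end{proposition}

\begin{proof}
Fix $P$ and $n$. We have to show that the constructible set
$$S=\{x\in X:\rH_{x,n}(P)\neq0\text{ and }\rH_{x,n}(\Psi P)=0\}$$
is empty. Let $x\in S$ and $H=\rH_{x,n}$. By Lemma~\ref{lem:key}, for each
$f\colon Q\to P$ there are $h$ and $\epsilon$ with
\begin{equation}\label{eq:fiber}
H(fh)+H(\epsilon)=1\quad\text{and}\quad\epsilon f=0.
\end{equation}

We first show that $x$ is closed. Suppose that it specializes to $z\neq x$.
Choose an affine open $U$ containing $x$ but not $z$, and a perfect $K$ with
support $X\setminus U$. Let $f$ be the fiber of the unit map
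$P\to K^\vee\otimes K\otimes P$. Then $f$ is invertible over $U$, so
$H(1-fh)=H(\epsilon)=0$. On the other hand $f\otimes\kappa(z)=0$. So $1-fh$ is
invertible on a neighborhood of $z$, and hence at $x$. This contradicts
$H(P)\neq0$.

Next we show that $R=\cO_{X,x}$ is a field. Let $f\colon Q\to P_x$ be a map in
$\Perf(R)$. By spreading out and (2), the map $(f,0)\colon Q\oplus Q[1]\to P_x$
is the stalk of a map of perfect complexes on $X$ with target $P$.
So~\eqref{eq:fiber} can be solved for $f$ in $\Perf(R)$. Represent $P_x$ by a
minimal complex $M$ of finite free modules, so that $M_n\neq0$. On chain maps of
minimal complexes, $H$ is the reduction of the degree $n$ component. We make
three choices of $f$.
\begin{itemize}
\item For $f\colon\sigma_{\leq n}M\to M$ we have $H(\epsilon)=0$. So $h_n$ is
invertible. Since $h_nd_{n+1}=0$, we get $d_{n+1}=0$.
\item For $f\colon\sigma_{\leq n-1}M\to M$ we have $H(\epsilon)=1$, and
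$\epsilon$ factors through a chain map $u\colon\sigma_{\geq n}M\to M$. So $u_n$
is invertible. Since $d_nu_n=0$, we get $d_n=0$.
\item For $f$ the multiplication by an element $r$ of the maximal ideal,
$\epsilon_n$ is invertible and $r\epsilon$ is null-homotopic. Since
$d_n=d_{n+1}=0$, we get $r\epsilon_n=0$ and $r=0$.
\end{itemize}

Thus $S$ is constructible and stable under specialization and generization. It
is therefore open and closed, and it is reduced of dimension at most zero. This
finishes the case of $\Perf(X)$.

Suppose that $\T=\D_\qc(X)$. We have $S=\Spec A$ with $A$ absolutely flat, so
$P|_S$ is the sum of its shifted homology modules. The module $L=\rH_n(P|_S)$ is
finitely generated projective with full support, while $\rH_n((\Psi P)|_S)=0$.
For an ideal $I\subseteq A$, apply Lemma~\ref{lem:key} to
$IL[n]\to L[n]\to P$ and take $\rH_n(-|_S)$. We find that $IL$ is a summand of
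$L$. As $A$ is a summand of a power of $L$, the module $A/I$ is projective. So
$A$ is a finite product of fields, and $S$ is empty by hypothesis.
\end{proof}

\section{Proofs}\label{sec:proofs}

All of the non-uniqueness statements come from one construction.

\begin{lemma}\label{lem:exotic}
Let $\cD$ be a stable $\infty$-category such that each nonzero direct factor of
the category $h\cD$ contains an object $Y\not\cong Y[1]$. Let $\cS$ be a nonzero
abelian category in which all morphisms are split. Suppose that some direct
factor of $h\cD$ is equivalent to the category of $\ZZ$-graded objects of $\cS$,
possibly required to be bounded on one or both sides. Then $h\cD$ has a weak
enhancement which is not equivalent to $\cD$.
\end{lemma}

\begin{proof}
Renumbering the nonnegative degrees gives $h\cD\simeq h\cD\times\cS$. Consider
the dg category with the objects of $\cS$ and with morphism complexes
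$\Hom_\cS(a,b)[u^{\pm1}]$, where $|u|=1$ and $d=0$. Each object is its own
shift, and each morphism of degree zero is the sum of an isomorphism and a zero
map. So this dg category is pretriangulated. Its dg nerve $\cS'$ is a stable
$\infty$-category with $h\cS'\simeq\cS$. Then $\cD\times\cS'$ is a weak
enhancement of $h\cD$, and its homotopy category has a nonzero direct factor in
which every object is isomorphic to its suspension.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mt:groth} and~\ref{mt:abelian}]
Each nonzero direct factor $\rS$ of $\T$ contains a nonzero object of some
$\cA[n]$. Indeed, $\rS$ is closed under truncations, which suffices when the
$t$-structure is left and right separated. A nonzero object $W$ of
$\check\D(\cA)$ receives a nonzero map from some $a[n]$, since a complex is
contractible if the inclusions of its cycles are all null-homotopic. If
$W\in\rS$, then the component of $a[n]$ in $\rS$ is nonzero.

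Suppose that $\cA$ has a split factor $\cS$. The corresponding derived category
of $\cS$ is a direct factor of $\T$ and is a category of graded objects of
$\cS$. So uniqueness fails by Lemma~\ref{lem:exotic}.

Suppose that $\cA$ has no split factor. Then neither does $\T$, since a split
factor $\rS$ would give a split factor $\rS\cap\cA[n]$ of some $\cA[n]$. Let
$\cC$ be a weak enhancement. By Proposition~\ref{prop:detect} it has a
$t$-structure with heart $\cA$ which shares every visible property of the
standard enhancement. For $\D^b(\cA)$ we conclude by applying
Proposition~\ref{prop:bounded} to $\cC_{\geq0}$. For $\D^-(\cA)$, $\D^+(\cA)$,
and $\D(\cA)$ we conclude by Example~\ref{ex:derived} and
Proposition~\ref{prop:recognition}.

In the other two cases $h\cC^+\simeq\D^+(\cA)$, compatibly with the filtrations.
So there is a $t$-exact equivalence $\cC^+\simeq\cD^+(\cA)$, by
Proposition~\ref{prop:recognition}(b). If $\T=\widehat\D(\cA)$, then $\cC$ is
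left complete by Lemma~\ref{lem:complete}, and
$\cC\simeq\lim_n\cD(\cA)_{\leq n}=\widehat\cD(\cA)$. If $\T=\check\D(\cA)$, then
$\cC\simeq\check\cD(\cA)$ by Proposition~\ref{prop:injectives}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:prestable}]
Suppose that $\T=h\SW(\cP)$ has no split factor, and let $\cC$ be a weak
enhancement. Let $\cP'\subseteq\cC$ be spanned by the objects of $\T_{\geq0}$.
By Proposition~\ref{prop:detectsmall}, $\Sigma\T_{\geq n}=\T_{\geq n+1}$. By
Lemma~\ref{lem:retract}, $\cP'$ is closed under extensions. So $\cP'$ is
prestable and bounded, $\cC=\SW(\cP')$, and $\cP'$ has the same heart $\cE$ as
$\cP$.

It also has the same covers. Let $X\to Y$ be a map in $\T_{\geq0}$ with old cone
$Z$ and new cone $Z'$. The sequence $Y\to Z'\to\Sigma X$ is weakly exact, its
first map factors through $Z$, and $\Sigma X\in\T_{\geq1}$. So $Z\in\T_{\geq1}$
implies $Z'\in\T_{\geq1}$ by Lemma~\ref{lem:retract}. The converse holds by
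symmetry. Thus $\cP'$ is $0$-complicial and induces the same exact structure on
$\cE$. Proposition~\ref{prop:bounded} gives
$\cC\simeq\cD^b(\cE)\simeq\SW(\cP)$.

Now suppose that $\T$ has a split factor $\rS$. Its objects are isolated. Since
$\cE$ generates $\T$, we may shift $\rS$ so that $\cS=\rS\cap\cE$ is nonzero. By
Lemma~\ref{lem:isolated}(a) there are no nonzero maps between $\cS[n]$ and
$\cE[m]$ for $n\neq m$. So the finite sums of shifts of objects of $\cS$ form a
subcategory equivalent to that of bounded graded objects of $\cS$. It is a
direct factor of $\T$ by parts (c) and (b) of the same lemma. By boundedness no
nonzero object of $\T$ is isomorphic to its shift, so Lemma~\ref{lem:exotic}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:schemes}]
The conditions are necessary by Lemma~\ref{lem:exotic}. In (a) we take
$\cS=\Vect_k$ and note that direct factors are closed under truncations. In (b)
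we take the finitely generated projective modules over an absolutely flat ring
and note that perfect complexes are bounded.

Conversely, a weak enhancement of $\D_\qc(X)$ has small coproducts and is
generated by its compact objects, which are the perfect complexes. It is
therefore the ind-completion of a weak enhancement of $\Perf(X)$; see
\cite[Section~1.4.4]{ha}. So it is enough to prove that $\cC\simeq\cPerf(X)$
whenever $\cC$ is a weak enhancement of $\T=\Perf(X)$ satisfying the conclusion
of Proposition~\ref{prop:detectschemes}. That conclusion shows that
$\Sigma^{\pm1}$ preserves each $\N_U$, and that $\Sigma^n\cO_X\cong V_n[n]$ for
a vector bundle $V_n$ of everywhere positive rank.

By Lemma~\ref{lem:retract}, $\N_U$ is a thick subcategory of $\cC$. Let $\cC_U$
be the idempotent completion of $\cC/\N_U$. This is functorial in $U$, and
$\cC_X=\cC$. The old cone of a morphism $Y\to Y'$ lies in $\N_U$ if and only if
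the new cone $Z'$ does. Indeed, in $Y'\to Z'\to\Sigma Y$ the first map factors
through the old cone and the second through $\Sigma$ of the old fiber. So one
implication follows from Lemma~\ref{lem:retract}, and the other is symmetric.
The two Verdier quotients are thus the same localization of $\T$. By fact (2),
we obtain equivalences of categories $h\cC_U\simeq\Perf(U)$ compatible with
restriction.

Let $U$ be affine. The endomorphism ring spectrum of $\cO_U$ in $\cC_U$ has
homotopy groups $\Hom_{\Perf(U)}(V_n[n]|_U,\cO_U)$. So it is the discrete ring
$\cO(U)$. The thick subcategory of $\cC_U$ generated by $\cO_U$ contains each
$\cO_U[n]$, as this is a summand of a power of $V_n[n]|_U$. By
Lemma~\ref{lem:retract} it is closed under extensions in $\Perf(U)$, so it is
all of $\cC_U$. Morita theory \cite[7.1.2.1]{ha} identifies an idempotent
complete stable $\infty$-category with a chosen generator, naturally, with the
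perfect modules over the endomorphism ring spectrum of that generator. A diagram
of discrete ring spectra is determined by its $\pi_0$. Hence
$\cC_U\simeq\cPerf(U)$ as diagrams on the poset of affine opens. For each
quasi-compact open $W$ we obtain a functor
$$\Theta_W\colon\cC_W\to\lim_{U\subseteq W\text{ affine}}\cC_U\simeq
\lim_{U\subseteq W\text{ affine}}\cPerf(U)\simeq\cPerf(W).$$
It is natural in $W$ and is an equivalence when $W$ is affine.

We claim that $\cC_W\simeq\cC_{U_1}\times_{\cC_{U_{12}}}\cC_{U_2}$ if
$W=U_1\cup U_2$ and $U_{12}=U_1\cap U_2$. Let $\cM=\Ind(\cC_W)$. For
$i\in\{1,2,12\}$, the category $\Ind(\cC_{U_i})$ is the localization $L_i\cM$
which kills the perfect complexes vanishing on $U_i$. Put
$\Gamma_i=\fib(\id\to L_i)$. Perfect complexes with disjoint supports are
orthogonal, and one vanishing on $U_{12}$ is the sum of one vanishing on $U_1$
and one vanishing on $U_2$. So $\Gamma_{12}\simeq\Gamma_1\oplus\Gamma_2$. This
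says that $M\simeq L_1M\times_{L_{12}M}L_2M$ for all $M$, so that
$$\cM\to L_1\cM\times_{L_{12}\cM}L_2\cM$$
is fully faithful. Its right adjoint is conservative. Indeed, if
$M_1\times_{M_{12}}M_2\simeq0$, then
$M_1\simeq\Sigma\Gamma_{12}M_2\simeq\Sigma\Gamma_1M_2$ is both $L_1$-local and
killed by $L_1$. So $M_1\simeq0$, and likewise $M_2\simeq0$. The functor is
therefore an equivalence. An object of the pullback with compact components is
compact, and the claim follows.

Thus $\Theta_W$ is an equivalence if $\Theta_{U_1}$, $\Theta_{U_2}$, and
$\Theta_{U_{12}}$ are. Induction on the size of an affine cover, first for
separated $W$ and then in general, shows that $\Theta_X$ is an equivalence.
\end{proof}

The next proof is modeled on Orlov's extension argument for ample sequences
\cite[Proposition~2.16]{orlov}. We replace the use of exactness there by a
codensity statement.

\begin{proof}[Proof of Theorem~\ref{mt:strong}]
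Let $\T=\D^b(\cA)$ and let $F\colon\T\to h\cC$ be an equivalence. The category
$\cA$ has no split factor, since any epimorphism onto an object of a split
factor has a section. The proof of Theorem~\ref{mt:abelian} gives a $t$-exact
equivalence $\Theta\colon\cD^b(\cA)\to\cC$ which agrees with $F$ on $\cA$. So
$G=F^{-1}\circ h\Theta$ is an autoequivalence of $\T$ which preserves each
$\T_{[m,n]}=\T_{\geq m}\cap\T_{\leq n}$ and satisfies $G|_\cA\cong\id$. We show
that $G\cong\id$.

We claim that, for $m<n$ and $W,Y\in\T_{[m,n]}$, each natural transformation
$$\nu\colon\Hom(Y,-)\to\Hom(W,-)$$
of functors on $\T_{[m+1,n]}$ is induced by a unique map $W\to Y$. We may assume
$m=0$. Call a cover $p\to Y$ good if $p\in\cA$ and $\Hom(W,p)=0$. Any cover
$q\to Y$ with $q\in\cA$ can be refined to a good one, by applying the hypothesis
to $q\oplus\pi_0W$. The cone $g\colon Y\to Z$ of a good cover has
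$Z\in\T_{[1,n]}$, and the sequence
$$0\to\Hom(W,Y)\to\Hom(W,Z)\to\Hom(W,p[1])$$
is exact. By naturality, $\nu(g)=g\phi$ for a unique $\phi$. Now let
$t\colon Y\to Z_1$ with $Z_1\in\T_{[1,n]}$. By Lemma~\ref{lem:cover}(a), we can
refine $p$ to a good cover $p'$ which is killed by $t$. Let $g'$ be its cone and
write $\nu(g')=g'\phi'$. Both $g$ and $t$ factor through $g'$. So
$\nu(g)=g\phi'$ and $\nu(t)=t\phi'$. Hence $\phi'=\phi$, which proves the claim.

Let $G'$ be any autoequivalence of $\T$ which preserves the $\T_{[m,n]}$. An
isomorphism $\theta\colon\id\to G'$ on $\T_{[m+1,n]}$ extends uniquely to
$\T_{[m,n]}$. Indeed, by the claim there is a unique isomorphism
$\theta_Y\colon Y\to G'Y$ with $G'(t)\theta_Y=\theta_Zt$ for all
$t\colon Y\to Z$ with $Z\in\T_{[m+1,n]}$, and uniqueness gives naturality in
$Y$. By iteration, an isomorphism $\id\cong G'$ on $\cA[n]$ extends uniquely to
$\T_{\leq n}$.

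Fix $n\geq0$, and let $\gamma$ be the autoequivalence of $\cA$ through which $G$
acts on $\cA[n]$. Then $\D^b(\gamma)^{-1}\circ G$ is isomorphic to the identity
on $\cA[n]$, and hence on $\cA\subseteq\T_{\leq n}$. So
$\gamma\cong G|_\cA\cong\id$. The set $I_n$ of isomorphisms $\id\cong G$ on
$\T_{\leq n}$ is therefore nonempty. It is a torsor under the group of
automorphisms of $\id_\cA$, which acts termwise on complexes. The restriction
maps $I_{n+1}\to I_n$ are equivariant, hence bijective. An element of $\lim I_n$
is an isomorphism $\id\cong G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc:fm}]
Since $X$ has no closed associated point, $\rH^0(X,\cO(-N))=0$ for $N\gg0$. A
coherent sheaf $a$ is a quotient of a sum of copies of $\cO(-m)$ for every
$m\gg0$. Fixing one such $m$ shows that $\Hom(a,\cO(-N))=0$ for $N\gg0$. So
Theorem~\ref{mt:strong} applies to $\Coh(X)$, and $F$ is isomorphic to an exact
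functor. An exact $k$-linear equivalence between the bounded derived categories
of smooth projective varieties is a Fourier--Mukai transform~\cite{orlov}.
\end{proof}

\section{(Counter)examples and questions}\label{sec:examples}

\subsection{Equivalences which are not exact}

The absence of split factors determines the enhancement, but it does not
determine the translation functor.

\begin{example}\label{ex:index}
Let $k$ be a field and let $\cB$ be the category of finite-dimensional
$k[\varepsilon]/(\varepsilon^2)$-modules. Let $\cQ$ be the quotient of $\Vect_k$
by the finite-dimensional spaces. Its morphisms are linear maps modulo those of
finite rank, and they are all split. Multiplication by $x$ is an automorphism of
the exact functor $-\otimes_kk[x]\colon\cB\to\cQ$. Form
$$\cC=\cD^b(\cB)\times_{\cD^b(\cQ)}\cD^b(\Vect_k).$$
The functor $\D^b(\Vect_k)\to\D^b(\cQ)$ is full, so $h\cC$ is the pullback of
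the homotopy categories. Its objects are triples $(Y,V,\phi)$, where
$Y\in\D^b(\cB)$, $V$ is a bounded graded vector space, and the
$\phi_n\colon\rH_n(Y)\otimes k[x]\to V_n$ are isomorphisms in $\cQ$.

The evident bounded $t$-structure on $\cC$ is $0$-complicial. To cover a
connective triple, choose a cover $b\to Y$, lift $b\otimes k[x]\to V_0$ to a
linear map, and add a finite-dimensional space to make it onto. So
$\cC\simeq\cD^b(\cA)$ by Proposition~\ref{prop:bounded}, where $\cA$ is the
heart. Each nonzero object of $\cA$ receives a nonzero map from the simple
object $(0,k,0)$, so $\cA$ is indecomposable. It has nonsplit extensions because
$\cB$ does. Thus $\cA$ has no split factor.

Define an autoequivalence $G$ of $h\cC$ by replacing $\phi_0$ with
$\phi_0\circ x$ and changing nothing else. Let $a=(k,k[x],1)\in\cA$. Then
$G(a[1])=a[1]$. But $Ga\not\cong a$, because a linear map which differs from a
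nonzero multiple of $x$ by a map of finite rank has index $-1$ and cannot be
bijective. So $G(a[1])\not\cong(Ga)[1]$.
\end{example}

\subsection{Unstable enhancements}

\begin{proof}[Proof of Theorem~\ref{mt:unstable}]
Let $E$ be the compact object and $k$ its endomorphism field. The functor
$\Gamma=\MapSp(E,-)\colon\cD\to\cD(k)$ preserves colimits and has a fully
faithful left adjoint $L$.

We first treat $\cD(k)$ itself. Take the $k$-linear dg category with zero
differential which has objects $s_n$, for $n\in\ZZ$, and is freely generated by
arrows $u_n,v_n\colon s_n\to s_{n+1}$ of degree $1$. Adjoin finite sums, and let
$\cV_0$ be the dg nerve. This is an additive $\infty$-category, and $h\cV_0$ is
the category of finite-dimensional graded vector spaces. Each path of positive
length from $s_n$ begins with exactly one of $u_n$ and $v_n$. So
$$\Omega\Map(s_n,-)\simeq\Map(s_{n+1}\oplus s_{n+1},-).$$
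That is, $s_n$ has suspension $s_{n+1}\oplus s_{n+1}$. Each morphism is the sum
of an equivalence and a zero map, so $\cV_0$ has cofibers, and hence finite
colimits. Thus $\cV=\Ind(\cV_0)$ is presentable. The displayed formula shows
that the functors $\Hom(s_n,-)$ detect equivalences in $\cV$. Choosing bases, we
see that every object of $\cV$ is a sum of copies of the $s_n$.

Send $s_n$ to $k[n]$, send $u_n$ to the canonical map $k[n]\to k[n+1]$ of degree
$1$, and send $v_n$ to zero. Extending by filtered colimits gives a functor
$p\colon\cV\to\cD(k)$ which preserves sums. It is essentially surjective, and on
mapping spaces it is bijective on $\pi_0$ and surjective on $\pi_1$. So the maps
it induces on mapping spaces have connected fibers.

Now put $\cC=\cD\times_{\cD(k)}\cV$. The projection $\cC\to\cD$ is again
essentially surjective with connected fibers on mapping spaces, so
$h\cC\simeq h\cD$. As a pullback of accessible $\infty$-categories along
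accessible functors, $\cC$ is accessible \cite[5.4.6.6]{htt}. Given a small
diagram $(X_i,V_i)$ in $\cC$, let $X$ and $V$ be the colimits of its components.
There is a canonical map $\Gamma X\simeq\colim pV_i\to pV$. The pushout
$X'=X\sqcup_{L\Gamma X}LpV$ satisfies $\Gamma X'\simeq pV$, and
\begin{align*}
\Map_\cC((X',V),(Y,W))
&\simeq\Map(X,Y)\times_{\Map(\Gamma X,pW)}\Map(V,W)\\
&\simeq\lim_i\Map_\cC((X_i,V_i),(Y,W)).
\end{align*}
So $\cC$ is cocomplete, and hence presentable. By the same formula, the
suspension of $(E,s_0)$ is $(E[1],s_1)^{\oplus2}$. These two objects have
endomorphism rings $k$ and $\mathrm{M}_2(k)$ in $h\cC$. So suspension is not an
equivalence, and $\cC$ is not stable.
\end{proof}

\subsection{Questions}

The construction above needs an exceptional object.

\begin{question}
Is there a nonzero Grothendieck abelian category $\cA$ such that $\cD(\cA)$ is
the only presentable $\infty$-category with homotopy category $\D(\cA)$?
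\end{question}

Proposition~\ref{prop:detect} makes no use of $0$-compliciality. It therefore
suggests asking about other rigidity theorems, such as Schwede's~\cite{schwede}.

\begin{question}
Does the stable homotopy category admit a unique weak enhancement?
\end{question}

\end{document}
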